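\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\PHI{\boldsymbol\Phi}
\newcommand\cU{\mathcal U}
\newcommand\cE{\mathcal E}
\newcommand\Erw{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\eul{\mathrm e}
\newcommand\Bin{\mathrm{Bin}}
\newcommand\suc{\mathrm{success}}
\newcommand\whp{w.h.p.}
\newcommand\walksat{\textnormal{\texttt{Walksat}}}

\begin{document}

\title{Walksat already stalls at density $O(2^k/k)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Coja-Oghlan, Haqshenas and Hetterich [SIAM J.\ Discrete Math.\ 2017] proved that \walksat\
needs exponential time on random $k$-SAT formulas of clause/variable density
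$m/n\geq c2^k\ln^2k/k$.
We give a short, elementary and self-contained proof of their theorem.
Its geometric part is replaced by one observation: deleting clauses that a run of \walksat\
never selects can only make that run more likely.
The same proof removes the factor $\ln^2k$.
The resulting bound $m/n\geq c2^k/k$ is best possible up to the value of $c$, by a theorem of
Coja-Oghlan and Frieze [SIAM J.\ Computing 2014].
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background and motivation}
Fix $k\geq3$. Let $\PHI=\PHI_1\wedge\cdots\wedge\PHI_m$ be the random $k$-CNF on the variables
$x_1,\ldots,x_n$ whose $km$ literals are drawn independently and uniformly from the $2n$
possible ones.
For large $k$ this formula is satisfiable \whp\ up to density $m/n=2^k\ln2-O(1)$~\cite{DSS}.
Efficient algorithms are known to find satisfying assignments up to density about
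$2^k\ln k/k$~\cite{Fix}, which is also where the set of satisfying assignments breaks into
clusters~\cite{ACO}.

How far does plain local search get?
The standard test case is the \walksat\ algorithm~\cite{Papadimitriou,Schoning}.
Coja-Oghlan, Haqshenas and Hetterich~\cite{CHH} showed that it fails at densities above
$c2^k\ln^2k/k$, by studying how the nearly satisfying assignments are arranged in the cube.
The purpose of this paper is to prove their theorem without that study.

\subsection{The main result}
On an input formula $\Phi$, \walksat\ draws $\sigma^{[0]}\in\{0,1\}^n$ uniformly.
If $\sigma^{[t]}$ satisfies $\Phi$, it halts.
Otherwise it takes a \emph{step}: it selects a uniformly random index $i$ such that
$\sigma^{[t]}$ violates $\Phi_i$ and a uniformly random position $j\in[k]$, and it obtains
$\sigma^{[t+1]}$ by flipping the variable in position $j$ of $\Phi_i$.
Write $\suc(\Phi,\omega)$ for the probability, with $\Phi$ held fixed, that $\sigma^{[t]}$
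satisfies $\Phi$ for some $t\leq\omega$.

\begin{theorem}\label{thm_main}
Let $c=20000$. If $k\geq3$ and $m/n\geq c2^k/k$, then \whp
$$\suc(\PHI,\omega)\leq3\omega\,2^{-n/k}\qquad\mbox{for all integers }\omega\geq1.$$
\end{theorem}

The main theorem of~\cite{CHH} is a special case.

\begin{corollary}[{\cite[Theorem~1.1]{CHH}}]\label{cor_main}
There is a constant $c>0$ such that for every $k\geq3$ and $m/n\geq c2^k\ln^2k/k$ we have
$\suc(\PHI,\lceil\exp(n/k^2)\rceil)\leq\exp(-n/k^2)$ \whp
\end{corollary}
\begin{proof}
Since $\ln^2k\geq1$, Theorem~\ref{thm_main} applies and gives the bound
$6\exp((1-k\ln2)n/k^2)$.
This is at most $\exp(-n/k^2)$ for large $n$, because $k\ln2>2$.
\end{proof}

\subsection{Related work}
Coja-Oghlan and Frieze~\cite{CF} proved that for large $k$ \walksat\ succeeds \whp\ if
$m/n<2^k/(25k)$.
Together with Theorem~\ref{thm_main}, this locates the density at which \walksat\ stalls up to
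an absolute constant factor.
The order $2^k/k$ was predicted by Semerjian and Monasson~\cite{SM} on non-rigorous grounds;
see also~\cite{BHW}.
The constant remains undetermined.
Positive results for $k=3$ and $k=2$ can be found in~\cite{AB} and~\cite{BCC}, respectively.

The closest earlier work is~\cite{CHH}.
The recent papers~\cite{BCC,GHJ} quote its bound, and we know of no later improvement or
simplification.
The proof in~\cite{CHH} covers the nearly satisfying assignments by a net called a mist.
It shows that the net is locally sparse, by an inclusion/exclusion argument in a second model
of random formulas, and compares the distance from each point of the net with a biased random
walk.
None of these steps is needed here.
We do keep three ideas from~\cite{CHH}: to stop at the first nearly satisfying assignment and
examine the preceding stretch of the run, to isolate quasirandom properties of the formula, and
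to show that a step rarely flips a variable from a given small set.
In particular, Lemma~\ref{lem_Q3} below is a variant of \cite[Lemma~4.4]{CHH}, with essentially
the same proof.

Two further ideas have precedents.
Considering many assignments at once in order to pay for a union bound goes back to Rahman and
Vir\'ag~\cite{RV} and Gamarnik and Sudan~\cite{GS}, and it also underlies the sparsity of the
mist in~\cite{CHH}.
Our main tool, Lemma~\ref{lem_delete}, is in the spirit of the random sampling technique of
Clarkson and Shor~\cite{CS} and of sample compression in learning theory~\cite{FW}.
We are not aware of an earlier application to \walksat.
No result from any of these papers is used in the proofs.

\subsection{Notation and preliminaries}
From now on $c=20000$ and $m/n\geq c2^k/k$. The clause length $k$ is fixed and $n$ is large.
If $k\leq c$, then $m\geq2^kn$, and the expected number of satisfying assignments is
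$2^n(1-2^{-k})^m\leq(2/\eul)^n$.
In this case $\PHI$ is unsatisfiable \whp\ and Theorem~\ref{thm_main} is trivial.
So we assume $k>c$ and put
$$L=\lceil n/k\rceil,\qquad s=\lceil k/600\rceil,\qquad N=sL.$$
Since $1/600+1/c<1/512$ and $(1-1/k)^{k-1}>1/\eul$, for large $n$ we have
\begin{equation}\label{eq_par}
n/600\leq N\leq n/512,\qquad(1-L/n)^{k-1}\geq1/3.
\end{equation}
Let $\Delta(\sigma,\tau)$ be the set of variables on which the assignments $\sigma,\tau$ differ,
and let $\cU_\Phi(\sigma)$ be the number of indices $i$ such that $\sigma$ violates $\Phi_i$.
A \emph{walk from $\sigma$} is a run of \walksat\ with $\sigma^{[0]}=\sigma$.

\section{Outline}\label{sec_outline}

\noindent
All satisfying assignments lie in the set
$$T(\Phi)=\{\tau\in\{0,1\}^n:\cU_\Phi(\tau)\leq128L\}.$$
We examine only the last $L$ steps before \walksat\ first enters $T(\Phi)$.
Having no control over the assignment $\sigma$ at which these steps begin, we must take a union
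bound over all $2^n$ possibilities.
A single walk of length $L$ yields a probability of the form $\exp(-\Omega(n/k))$, which is not
small enough.
We therefore run $s$ walks.

A \emph{burst from $\sigma$} consists of $s$ independent walks from $\sigma$ on the same formula,
each run for $L$ steps unless it halts earlier.
If all walks complete their $L$ steps, we denote their end points by $\tau_1,\ldots,\tau_s$ and
call
$$|\Delta(\sigma,\tau_1)\cup\cdots\cup\Delta(\sigma,\tau_s)|$$
the \emph{width} of the burst.
Outside $T(\Phi)$ the walks have so many variables to choose from that the burst tends to be
wide.
On the other hand, the end points of a wide burst should together violate many clauses, and so
should not all lie in $T(\Phi)$.

Accordingly, call $\Phi$ \emph{quasirandom} if it has the following properties, in which all
probabilities refer to the choices of the algorithm.
\begin{description}
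\item[Q1] \walksat\ visits $T(\Phi)$ before time $L$ with probability at most $2^{-L}$.
\item[Q2] For every $\sigma$, the probability that a burst from $\sigma$ has all $s$ end points
in $T(\Phi)$ and has width at least $N/3$ is at most $2^{-N}$.
\item[Q3] For every $\sigma\notin T(\Phi)$ and every set $W$ of at most $n/512$ variables, a step
from $\sigma$ flips a variable in $W$ with probability at most $1/64$.
\end{description}

\begin{proposition}\label{prop_walk}
Every quasirandom $\Phi$ satisfies $\suc(\Phi,\omega)\leq3\omega\,2^{-L}$ for all $\omega\geq1$.
\end{proposition}

\begin{proposition}\label{prop_quasi}
The random formula $\PHI$ is quasirandom \whp
\end{proposition}

\noindent
As $L\geq n/k$, the two propositions imply Theorem~\ref{thm_main}.
Their proofs occupy Sections~\ref{sec_walk} and~\ref{sec_quasi}.

\section{Proof of Proposition~\ref{prop_walk}}\label{sec_walk}

\noindent
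Let $\Phi$ be quasirandom and write $T=T(\Phi)$.

\begin{lemma}\label{lem_window}
For every $\sigma$, the probability $q$ that a walk from $\sigma$ first visits $T$ at time
exactly $L$ is at most $2^{1-L}$.
\end{lemma}
\begin{proof}
Run a burst from $\sigma$, one walk after the other.
Let $\cE$ be the event that each of its walks first visits $T$ at time $L$, so that
$\pr[\cE]=q^s$.
Call a step \emph{stale} if it starts outside $T$ and flips a variable that was flipped earlier
in the burst.
Steps that are not carried out because a walk has halted do not count as stale.

At most $N\leq n/512$ variables are ever flipped.
So by \textbf{Q3} each of the $N$ steps is stale with probability at most $1/64$, given the
preceding ones.
A union bound over the sets of $\lceil N/3\rceil$ steps shows that the number $B$ of stale steps
satisfies
$$\pr[B\geq N/3]\leq2^N64^{-N/3}=2^{-N}.$$

Now suppose that $\cE$ occurs and $B<N/3$.
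Then all $N$ steps start outside $T$.
Hence $N-B$ distinct variables are flipped, at most $B$ of them more than once.
A variable that is flipped exactly once in the whole burst lies in some $\Delta(\sigma,\tau_h)$.
Thus the width is at least $N-2B>N/3$, while all end points lie in $T$.
By \textbf{Q2} this has probability at most $2^{-N}$.
Altogether $q^s\leq2\cdot2^{-N}=2\cdot2^{-sL}$, whence $q\leq2^{1-L}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_walk}]
If \walksat\ succeeds by time $\omega$, then it first visits $T$ at some time $t\leq\omega$.
By \textbf{Q1} the times $t<L$ contribute probability at most $2^{-L}$ in total.
Each time $t\geq L$ contributes at most $2^{1-L}$, by the Markov property at time $t-L$ and
Lemma~\ref{lem_window}.
Hence $\suc(\Phi,\omega)\leq(1+2\omega)2^{-L}\leq3\omega\,2^{-L}$.
\end{proof}

\section{Proof of Proposition~\ref{prop_quasi}}\label{sec_quasi}

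\noindent
For assignments $\tau_1,\ldots,\tau_r$ let $\alpha(\tau_1,\ldots,\tau_r)$ be the fraction of all
$(2n)^k$ possible clauses that at least one of them violates.
If $\alpha$ is large and the assignments are fixed in advance, they are unlikely to lie in
$T(\PHI)$ simultaneously.
The end points of walks do depend on $\PHI$, but the next lemma shows that this dependence costs
only a factor of two per step.

\begin{lemma}\label{lem_delete}
Fix an assignment $\sigma$, integers $r\geq1$ and $0\leq t\leq L$, and $a\in[0,1]$.
On $\PHI$ run $r$ independent walks from $\sigma$ for $t$ steps each.
The probability, over both the formula and the walks, that they all complete $t$ steps and end
at $\tau_1,\ldots,\tau_r\in T(\PHI)$ with $\alpha(\tau_1,\ldots,\tau_r)\geq a$ is at most
$2^{129rL}\exp(-am/4)$.
\end{lemma}
\begin{proof}
A \emph{transcript} $\gamma$ lists a clause index, a position and a flipped variable for each of
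the $rt$ steps.
Without reference to any formula, it determines the end points and hence their value
$\alpha(\gamma)$.
For a formula $\Phi$ and $I\subseteq[m]$ let $\Phi_I$ consist of the clauses $\Phi_i$ with
$i\in I$, which keep their indices.
Let $p_I(\gamma)$ be the probability that $r$ independent walks from $\sigma$ on $\Phi_I$ produce
$\gamma$.
Let $Y_I(\gamma)$ be the number of $i\in[m]\setminus I$ such that some end point of $\gamma$
violates $\Phi_i$.
Writing $\Erw_I$ for the average over all $2^m$ sets $I$, we claim that for all $\Phi$ and
$\gamma$,
\begin{equation}\label{eq_delete}
p_{[m]}(\gamma)\cdot\mathbf 1\{\mbox{all end points of $\gamma$ lie in }T(\Phi)\}
\leq2^{129rL}\,\Erw_I\big[p_I(\gamma)2^{-Y_I(\gamma)}\big].
\end{equation}
Indeed, suppose that the left hand side is positive.
Then $Y_I(\gamma)\leq128rL$ for every $I$.
With probability at least $2^{-rL}$ the set $I$ contains all of the at most $rL$ indices listed
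in $\gamma$.
In that case every step of $\gamma$ is still available on $\Phi_I$, and if it starts at $\xi$ it
has probability $1/(k\,\cU_{\Phi_I}(\xi))\geq1/(k\,\cU_\Phi(\xi))$.
So $p_I(\gamma)\geq p_{[m]}(\gamma)$, which proves \eqref{eq_delete}.

Now let the formula be random and fix $I$.
The numbers $p_I(\gamma)$ depend only on $\PHI_I$ and have sum at most one.
Each $Y_I(\gamma)$ is independent of $\PHI_I$, with distribution $\Bin(m-|I|,\alpha(\gamma))$.
Therefore
$$\sum_{\gamma:\alpha(\gamma)\geq a}\Erw_{\PHI}\big[p_I(\gamma)2^{-Y_I(\gamma)}\big]
=\sum_{\gamma:\alpha(\gamma)\geq a}\Erw_{\PHI}[p_I(\gamma)]\,(1-\alpha(\gamma)/2)^{m-|I|}
\leq(1-a/2)^{m-|I|}.$$
The average of the last expression over $I$ is $(1-a/4)^m\leq\exp(-am/4)$.
To finish, sum \eqref{eq_delete} over all $\gamma$ with $\alpha(\gamma)\geq a$ and take the
expectation over $\PHI$.
\end{proof}

\begin{lemma}\label{lem_Q1}
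$\PHI$ has property \textbf{\textup{Q1}} \whp
\end{lemma}
\begin{proof}
Condition on $\sigma^{[0]}$ and apply Lemma~\ref{lem_delete} with $r=1$ and $a=2^{-k}$ to each
$t<L$.
Since $am/4\geq cn/(4k)\geq2500L$, the probability in \textbf{Q1} has expectation at most
$L2^{129L}\eul^{-2500L}=o(2^{-L})$.
Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem_Q2}
$\PHI$ has property \textbf{\textup{Q2}} \whp
\end{lemma}
\begin{proof}
Let $\tau_1,\ldots,\tau_s$ be the end points of a burst from $\sigma$ of width at least $N/3$.
For each variable $x\in\bigcup_h\Delta(\sigma,\tau_h)$ pick one $h$ with
$x\in\Delta(\sigma,\tau_h)$, and for each $j\in[k]$ form clauses as follows.
In position $j$ put the literal of $x$ that is true under $\sigma$.
In the other positions put literals that are false under $\sigma$ and whose variables lie outside
$\Delta(\sigma,\tau_h)$.
This gives at least $(n-L)^{k-1}$ clauses, all violated by $\tau_h$.
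Different pairs $(x,j)$ give different clauses, because $j$ is the only position whose literal is
true under $\sigma$.
Hence, by \eqref{eq_par},
$$\alpha(\tau_1,\ldots,\tau_s)\geq\frac N3\cdot\frac{k(n-L)^{k-1}}{(2n)^k}
\geq\frac{kN}{9\cdot2^kn}=:a.$$
As $am/4\geq cN/36\geq550N$, Lemma~\ref{lem_delete} with $r=s$ and $t=L$ shows that for each
$\sigma$ the probability in \textbf{Q2} has expectation at most $2^{129N}\eul^{-550N}$.
By Markov's inequality, a union bound over $\sigma$ and $n\leq600N$, property \textbf{Q2} fails
with probability at most
\[2^n\cdot2^N\cdot2^{129N}\eul^{-550N}\leq2^{730N}\eul^{-550N}=o(1).\qedhere\]
\end{proof}

\begin{lemma}\label{lem_Q3}
$\PHI$ has property \textbf{\textup{Q3}} \whp
\end{lemma}
\begin{proof}
Fix $\sigma$ and $W$ with $|W|\leq n/512$.
Condition on the set of indices of the clauses that $\sigma$ violates, and suppose that it has
size $u>128L$, so that $ku\geq128n$.
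The variables in the $ku$ positions of these clauses are independent and uniform.
So the number $X$ of these positions that hold a variable from $W$ has distribution
$\Bin(ku,|W|/n)$, and a step from $\sigma$ flips a variable in $W$ with probability $X/(ku)$.
Since $\Erw[8^X]=(1+7|W|/n)^{ku}\leq\eul^{ku/64}$, Markov's inequality gives
$$\pr[X\geq ku/64]\leq(\eul/8)^{ku/64}\leq(\eul/8)^{2n}.$$
There are at most $4^n$ pairs $(\sigma,W)$, and $4^n(\eul/8)^{2n}=(\eul/4)^{2n}=o(1)$.
\end{proof}

\noindent
Lemmas~\ref{lem_Q1}--\ref{lem_Q3} together prove Proposition~\ref{prop_quasi}.

\end{document}
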